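\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Sharp bounds on the nucleon axial and tensor charges\\ in the Dirac orbital model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The isovector axial and tensor charges of the nucleon are studied in the leading Dirac orbital approximation, for an arbitrary nondecreasing scalar confinement combined with a Coulomb term. It is proved that steeper confinement lowers both charges. The massless MIT bag gives their exact infimum, which without gluon exchange means $g_A>1.088$ and $g_T>1.377$. The linear string gives the exact minimum over concave potentials, and the exact maximum over convex potentials vanishing at the origin. The known value $g_A=1.27$ thus becomes a sharp bound for two whole classes of models. A closed formula bounds the charges of the string to within about 2\% of their numerical values. The dependence on a running gluon coupling is also shown to be monotonic, and an inequality for hyperon decays is obtained.
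\end{abstract}

\newpage

In a model of independent relativistic quarks, the nucleon charges $g_A$ and $g_T$ measure the weight $\eta$ of the lower Dirac component. This weight has been calculated one potential at a time. The MIT bag \cite{MIT} gives $g_A=1.09$, and scalar potentials $r^2$ and $r^3$ were treated in \cite{Tegen}. Simonov and Trusov \cite{ST} solved the problem numerically for the string potential $\sigma r$ with a Coulomb term $-\zeta/r$, and found $g_A=1.27$, $g_T=1.47$ at $\zeta=0.3$. However, the shape of the potential felt by a light quark is poorly known, and separate examples do not show which conclusions survive when it is changed.

General comparison theorems for the Dirac equation exist \cite{Hall}, as do extremal results for scalar potentials \cite{Gontier}, but they concern energies. The charges depend on the derivative of the energy with respect to the quark mass, which such theorems do not control. For the Schr\"odinger equation, the effect of the mass and of crossing potentials on the ground-state distribution is understood \cite{Leung,Wang}. We know of no corresponding result for the lower Dirac component. In this paper we prove two comparison theorems for $\eta$, one for the confinement and one for the gluon exchange, and derive from them optimal bounds on $g_A$ and $g_T$.

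We begin by recalling the model. Three quarks in the $SU(6)$ spin--flavour state occupy the lowest $S$-wave orbital of $\boldsymbol{\alpha}\mathbf{p}+\beta S(r)+V(r)$, where $S$ includes the quark mass. The radial equations are
\begin{equation}\label{dirac}
G'=\frac Gr-(W+S)F,\qquad F'=-\frac Fr+(W-S)G,\qquad W=\varepsilon-V,
\end{equation}
with the sign of $F$ opposite to that of \cite{ST}. For a normalized orbital $\eta=\int F^2dr$, and the charges are \cite{ST,JJ}
\begin{equation}\label{charges}
g_A=\frac59(1+2b),\qquad g_T=\frac59(2+b),\qquad b=\langle\beta\rangle=1-2\eta .
\end{equation}
It is therefore enough to study $b$. Until stated otherwise,
\[
V=-\zeta/r,\qquad 0\le\zeta<1,\qquad \gamma=\sqrt{1-\zeta^2}.
\]

We call $S$ \emph{admissible} if it is nonnegative, nondecreasing, not constant, and has a ground orbital. By this we mean a normalizable solution with $G,F>0$, $G\sim r^\gamma$ at the origin, and $0<\varepsilon<S(\infty)$. It is unique, since two such solutions cannot be orthogonal, and it always exists if $S\to\infty$.\footnote{Use the angle $\theta$ of (\ref{angle}). At $\varepsilon=0$ the line $\sin2\theta=\zeta$ cannot be crossed upwards, so the angle of the regular solution lies below that of the decaying one, which tends to $\pi/4$. Raising $\varepsilon$ increases the first without bound and decreases the second, so they meet. The matched angle stays in $(0,\pi/4)$, because leaving this interval is irreversible. The same argument, with $\zeta(\infty)$ for $\zeta$, covers the running coupling used later.} The change $S(r)\to\kappa S(\kappa r)$ multiplies $\varepsilon$ by $\kappa$ and leaves $b$ fixed, so we may set $\varepsilon=1$.

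Introduce the densities $N=G^2+F^2$, $B=G^2-F^2$, $P=2GF$, and write
\[
\tan\theta=F/G,\quad s=\sin2\theta=P/N,\quad c=\cos2\theta=B/N,
\]
\[
a=s-\zeta,\qquad D=W-s/r=1-a/r .
\]
Equations (\ref{dirac}) give
\begin{equation}\label{dens}
N'=\frac{2B}r-2SP,\qquad B'=\frac{2N}r-2WP,\qquad P'=2WB-2SN,
\end{equation}
\begin{equation}\label{angle}
\theta'=D-Sc,\qquad s(0)=\zeta ,
\end{equation}
and hence the virial-type relations (cf.\ \cite{Shabaev})
\begin{equation}\label{virial}
(aN)'=2B-2SN(1-\zeta s),\qquad (rN\theta')'=N-(rS)'B,
\end{equation}
\begin{equation}\label{second}
r^2(N\theta')'=P-r^2V'N-r^2S'B .
\end{equation}
For two solutions with the same $W$, the combination $w=\tilde FG-F\tilde G$ has the sign of $\tilde\theta-\theta$ and obeys
\begin{equation}\label{wronsk}
w'=(S-\tilde S)(G\tilde G-F\tilde F).
\end{equation}

Every ground orbital satisfies, for $r>0$,
\begin{equation}\label{signs}
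c>0,\qquad a>0,\qquad D>0 .
\end{equation}
Indeed, if $\theta$ reached $\pi/4$, then $rW\ge1$ at that point. As $rW$ increases, we would have $\theta'\ge W-1/r>0$ from there on, and $G$ would acquire a node. So $c>0$.

Next, $1-\zeta s\ge\gamma c$. By (\ref{virial}), $aN$ is nonincreasing where $\gamma S\ge1$ and strictly decreasing where $\gamma S>1$. Since $aN$ vanishes at infinity, $a>0$ wherever $\gamma S>1$, and everywhere if $\gamma S(0)\ge1$. If $\gamma S(0)<1$, then (\ref{angle}) makes $a$ positive near the origin. It stays positive while $\gamma S\le1$, because there $\theta'\ge-a/r$.

Finally, $rD$ vanishes at the origin and $(rD)'=1+2Sc^2-2cD$, which forces $D>0$.

The last factor in (\ref{wronsk}) is thus positive, and we have a crossing rule. If $w$ vanishes at both ends of an interval, and $\tilde S-S$ is first nonpositive and then nonnegative, then $\tilde\theta\ge\theta$ on that interval.

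An ordering of the angles does not by itself order $b$, because the orbital with the larger angle is also more concentrated near the origin, where the angle is small. To compare the two effects, define
\begin{equation}\label{tau}
J=\frac1b=\frac{\int N\,dr}{\int B\,dr},\qquad
\tau(r)=\frac1{B(r)}\int_0^r(JB-N)=\frac1{B(r)}\int_r^\infty(N-JB).
\end{equation}
The main step of the paper is the proof of the inequality
\begin{equation}\label{key}
\tau\le\frac{s}{2D}.
\end{equation}

Let us first see why it suffices. Take a second solution with the same $W$, also obeying (\ref{signs}). From (\ref{dens}) and (\ref{tau}),
\[
(\tilde B\tau)'+\tilde N-J\tilde B=\tilde B\,[\Phi(\tilde\theta)-\Phi(\theta)],\qquad
\Phi(\vartheta)=\frac{1+2\tau(1/r-W\sin2\vartheta)}{\cos2\vartheta},
\]
\[
\frac{d\Phi}{d\vartheta}=\frac{2\,[\sin2\vartheta-2\tau(W-\sin2\vartheta/r)]}{\cos^22\vartheta}.
\]
Suppose that $\tilde\theta\ge\theta$, and that (\ref{key}) holds wherever $\tilde\theta>\theta$. Between the two angles, the ratio $\sin2\vartheta/(W-\sin2\vartheta/r)$ is larger than $s/D$, so $\Phi$ increases strictly. Integration from the origin gives
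\begin{equation}\label{partial}
\int_0^r(J\tilde B-\tilde N)\le\tilde B(r)\,\tau(r).
\end{equation}
If the assumptions hold up to infinity, or up to a wall where $\tilde B=0$, the boundary term drops out and
\begin{equation}\label{order}
\tilde J>J\qquad\text{unless}\qquad\tilde\theta\equiv\theta .
\end{equation}

To prove (\ref{key}), put $Q=B\,(s/2D-\tau)$. Differentiation with the help of (\ref{dens}) and (\ref{angle}) yields
\begin{equation}\label{QH}
Q'=B(H-J),\qquad H=W(2x-Sx^2)-\frac{sa}{2r^2D^2},\qquad x=\frac cD .
\end{equation}

We treat bags first. Let $S=m$ be constant, with $0\le m<1/\gamma$. The regular solution has $\theta'(0)=(1-m\gamma)/(1+2\gamma)>0$. By (\ref{virial}), $(rN\theta')'=N(1-mc)$ is positive as long as $c\le\gamma$, so $\theta$ keeps increasing. Since $\theta'\ge1-m\gamma-1/r$, it reaches $\pi/4$ at a finite radius $R_m$. There $G=F$, which is the bag boundary condition. This bag solution obeys (\ref{signs}) on $(0,R_m)$. We denote its quantities by $\theta_m$, $J_m$, $\tau_m$, the integrals in (\ref{tau}) ending at $R_m$.

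We claim that $H$ decreases strictly in a bag. Let
\[
p=\theta'/c,\qquad y=\frac a{rD},\qquad z=\frac{\theta'}D=1-mx\in(0,1],\qquad v=y-2cz .
\]
Then $1/D=1+y$ and
\[
y'=-\frac v{rD},\qquad x'=-2sz-\frac{cv}{rD},\qquad
H=W(2x-mx^2)-\frac{y^2}2-\frac{\zeta y(1+y)}{2r},
\]
so that
\begin{equation}\label{Hprime}
rD\,H'=W\,(v^2-4rDsz^2)+\frac\zeta r\,(v-c).
\end{equation}
Two estimates are needed to fix the sign.

The first is $x'\le0$. Equation (\ref{second}) reads $p'=2kp+a/(cr^2)$, where $k=-B'/2B=(Ws-1/r)/c$. Differentiating again, with $k'=2Dp/c+(1-\zeta s)/(cr^2)$ and $(a/c)'=2p(1-\zeta s)/c$, one finds
\[
(r^2Bp')'=4rNp\,(s+rDp)>0 .
\]
Hence $p$ increases and $x=1/(m+p)$ decreases.

The second is
\begin{equation}\label{Y}
Y\equiv y/z\le\gamma+c .
\end{equation}
Here $Y-c\to\gamma$ at the origin, and
\[
rY'=-(1+Y)(Y-2c)-2mrsY,\qquad rc'=-2sa/Y .
\]
Using $\gamma^2-c^2=a(s+\zeta)$, we obtain, wherever $Y-c\ge\gamma$,
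\[
r(Y-c)'\le(\gamma-c)\Big[\frac{2s}{s+\zeta}-1-\gamma\Big]\le0 ,
\]
the last step because $\gamma s+\zeta\ge s$. So $Y-c$ cannot rise above $\gamma$.

Now return to (\ref{Hprime}). If $v\le0$, then $y>0$ gives $-v<2cz$, and $x'\le0$ gives $-v\le2rDsz/c$. Their product is $v^2<4rDsz^2$, so $H'<0$. If $v>0$, then (\ref{Y}) gives $v\le(\gamma-c)z<1$. Together with $2as\ge\gamma^2-c^2$ it also gives
\[
4rDsz^2=4asz/Y\ge2(\gamma-c)z\ge2v .
\]
Therefore $rDH'\le W(v^2-2v)+(W-1)v<0$, and the claim is proved.

Since $Q(0)=Q(R_m)=0$ and $H$ decreases, (\ref{QH}) shows that $Q>0$ in between. Thus (\ref{key}) holds for every bag.

To pass to an arbitrary admissible $S$, we fit a bag to the orbital at each radius. Set $\theta_m=\pi/4$ beyond the wall. By (\ref{wronsk}), $\theta_m(r)$ decreases strictly with $m$ as long as it is below $\pi/4$. It is at least $\theta(r)$ for $m=0$, and tends to $\frac12\arcsin\zeta<\theta(r)$ as $m\to1/\gamma$. So there is a unique mass $\mu=\mu(r)$, continuous in $r$, with $\theta_\mu(r)=\theta(r)$.

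The difference $S-\mu$ is nondecreasing, and $w$ vanishes at $0$ and at $r$. Hence $\theta\ge\theta_\mu$ on $(0,r)$. Also $S\ge\mu$ beyond $r$, since otherwise $w$ would be strictly monotonic on $(0,r)$. Applying (\ref{partial}) with the bag as the lower solution, we get
\begin{equation}\label{left}
\int_0^r(J_\mu B-N)\le B(r)\,\tau_\mu(r).
\end{equation}
For the outer region, introduce the continuous function
\[
\lambda(r)=\tau_\mu(r)-\frac1{B(r)}\int_r^\infty(N-J_\mu B),\qquad\mu=\mu(r),
\]
which depends only on the orbital from $r$ outwards. It has two properties.

(i) \emph{If $\lambda(r)\ge0$, then (\ref{key}) holds at $r$.} For $J\le J_\mu$, the first form of $\tau$ in (\ref{tau}) and (\ref{left}) give $\tau\le\tau_\mu$. For $J\ge J_\mu$, the second form and $\lambda\ge0$ give the same. The bag has the same $s$ and $D$ at $r$, so $\tau_\mu\le s/2D$.

(ii) \emph{Let $S_\rho$ equal $\mu(\rho)$ for $r<\rho$ and $S$ for $r>\rho$. If (\ref{key}) holds for $S_\rho$ at all $r>\rho$, then $\lambda(\rho)>0$.} The potential $S_\rho$ is admissible. Its orbital is the bag solution joined at $\rho$ to a multiple of the original orbital, so it has the same $\lambda$ on $[\rho,\infty)$. The bag angle equals its angle up to $\rho$ and, by (\ref{wronsk}), is not smaller afterwards. Hence (\ref{order}) gives $J_{\mu(\rho)}>J[S_\rho]$. In other words, $\int_0^\infty(N-J_{\mu(\rho)}B)<0$ for the joined orbital, and this integral equals $-B(\rho)\lambda(\rho)$.

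These properties allow an induction inwards from infinity. For large $\rho$ we have $S\ge W$ on $(\rho,\infty)$, and there $H\le W/S\le1<J[S_\rho]$. The function $Q$ of $S_\rho$ then decreases to $Q(\infty)=0$ and is positive. By (ii), $\lambda(\rho)>0$ for all large $\rho$.

Suppose that $\lambda$ had a largest zero $\rho$. Then $\lambda>0$ beyond $\rho$, and (i), applied to $S_\rho$, gives (\ref{key}) for $S_\rho$ there. By (ii), $\lambda(\rho)>0$, a contradiction. So $\lambda>0$ everywhere, and (i) proves (\ref{key}) for every admissible $S$.

Combining (\ref{key}), (\ref{order}) and the crossing rule, we arrive at the first theorem.

\medskip\noindent
(A) \emph{Let $S$ and $\tilde S$ be different admissible potentials with the same $\zeta$, rescaled to the same ground energy. If $\tilde S\le S$ inside some radius and $\tilde S\ge S$ outside it, then $\tilde b<b$. The steeper potential has the smaller $g_A$ and $g_T$.}
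\medskip

The steepest case is the massless bag. Since $S\ge0$, (\ref{wronsk}) gives $\theta_0\ge\theta$, so (\ref{order}) applies. Integrating (\ref{virial}) over this bag gives $\int B=\frac12(1-\zeta)N(R_0)$ and $\int N=(R_0+\zeta-1)N(R_0)$. On the other side, $a>0$ means $c<\gamma$. Hence, \emph{for every admissible $S$},
\begin{equation}\label{universal}
\frac{1-\zeta}{2(R_0+\zeta-1)}<b<\gamma .
\end{equation}

Neither end can be improved. The lower one is approached by a step of growing height: its matching angle tends to $\pi/4$, and by the last equation of (\ref{dens}) the weight outside the step tends to zero. The upper one is approached by $m+\sigma r$ as $\sigma\to0$, which is the pure Coulomb limit (the nonrelativistic limit if $\zeta=0$).

For $\zeta=0$, $R_0=2.0428$ is the familiar bag eigenvalue \cite{MIT}. For any $\zeta$, (\ref{Y}) with $m=0$ gives $dr/d\theta=1+y\le1+\gamma+c$. Integrating over $\theta$ to bound $R_0$, we get the explicit form
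\begin{equation}\label{bagexplicit}
b>\frac{1-\zeta}{(1+\gamma)\arccos\zeta-1+\zeta}.
\end{equation}

Next, let $b_n(\zeta)$ be the value of $b$ for $S=\sigma r^n$, $n>0$. It does not depend on $\sigma$, which can be chosen to match the energy of any given $S$. Then (A) gives
\begin{equation}\label{power}
b\ge b_n(\zeta)\ \ \text{if $S/r^n$ is nonincreasing},\qquad
b\le b_n(\zeta)\ \ \text{if $S/r^n$ is nondecreasing},
\end{equation}
with equality only for the pure power. In particular, $b_n$ decreases strictly with $n$.

The case $n=1$ is the model of \cite{ST}. Its first class contains all admissible concave potentials, such as a string with any added quark mass, or one flattened by pair creation. Its second class contains all convex potentials with $S(0)=0$, such as a string rounded at the origin by a finite gluon correlation length.

We now relax the assumption on the gluon exchange. Let
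\[
r^2V'(r)=\zeta(r),\qquad V(\infty)=0,\qquad 0\le\zeta(r)\le\zeta(\infty)<\sqrt3/2,
\]
with $\zeta(r)$ nondecreasing, as for a running coupling that freezes. Let $S\ge0$ be smooth for $r>0$, increasing and unbounded, with $r^2S'$ nondecreasing. Conditions of this kind on the Laplacian of a potential are familiar from \cite{GM}. The function $W$ is positive and nonincreasing, and $rW=\varepsilon r+\int_1^\infty\zeta(ru)\,du/u^2$ increases. The proof of $c>0$ is therefore unchanged.

For such potentials $\theta'\ge0$. To see this, write (\ref{second}) as
\[
r^2(N\theta')'=BZ,\qquad Z=\frac{s-\zeta(r)}c-r^2S' .
\]
On a maximal interval $(r_1,r_2)$ with $\theta'<0$, the function $Z$ decreases. It is negative at points arbitrarily close to $r_1$. For $r_1>0$ this is because $N\theta'$ starts from zero, and for $r_1=0$ because $s<\zeta(0)$. So $N\theta'$ is negative and decreasing on the whole interval, and $r_2=\infty$. This is impossible, since $N\theta'$ is integrable at infinity.

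Now add a constant $m$ to $S$, denote $\partial/\partial m$ by a dot, and normalize $\int N=1$. The Hellmann--Feynman theorem gives $\dot\varepsilon=b$. Differentiating (\ref{angle}) gives $(N\dot\theta)'=bN-B$, that is,
\[
-N\dot\theta=I(r)\equiv\int_0^r(B-bN)=\int_r^\infty(bN-B).
\]
By (\ref{dens}),
\[
\frac P2=\int_0^r(WB-SN)=\int_r^\infty(SN-WB).
\]
Use the first form if $S(r)\le bW(r)$ and the second otherwise. In both cases the monotonicity of $S$ and $W$ gives $WI\le P/2$. Since $N'/N=2c/r-2Ss$ and $0<W-\theta'\le W$, it follows that
\[
\Big(\frac{\dot N}N\Big)'=-2s+4(W-\theta')\frac IN\le0 .
\]
Together with $\int\dot N=0$, this means that $\int\dot NU\le0$ for any nondecreasing $U$.

Take two couplings $\tilde\zeta(r)\ge\zeta(r)$ and the family $V+tU$, with $U=\tilde V-V$ and $0\le t\le1$. Here $U$ is nondecreasing. The level is isolated and depends smoothly on $m$ and $t$, so
\[
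\frac{\partial b}{\partial t}=\frac{\partial^2\varepsilon}{\partial m\,\partial t}=\int\dot NU\,dr\le0 .
\]
This is the second theorem.

\medskip\noindent
(B) \emph{For the potentials just described, increasing the coupling function $\zeta(r)$ cannot increase $g_A$ or $g_T$. In particular, the charges lie between their values for the constant couplings $\zeta(\infty)$ and $\zeta(0)$.}
\medskip

The inequality $\theta'\ge0$ also leads to a closed formula. Return to constant $\zeta$, $\varepsilon=1$ and $S=\sigma r^n$. Let a bar denote the average with weight $B$, and put $C=(1-\zeta s)/(\gamma c)$. Integration of (\ref{virial}) gives
\[
\gamma\,\overline{SC}=1,\qquad J=(n+1)\,\overline S .
\]
Both $S$ and $C$ increase with $r$, so $\overline{SC}>\overline S\,\overline C$ by Chebyshev's inequality. Thus $u=\gamma J$ satisfies $\overline C<(n+1)/u$. On the other hand, $\gamma/c=C+\zeta\sqrt{C^2-1}$ is an increasing concave function of $C$, and its average is $u$. Jensen's inequality then gives
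\[
u^2-(n+1)<\zeta\sqrt{(n+1)^2-u^2}.
\]
Solving for $u$ and using (\ref{power}), we find that \emph{whenever $S/r^n$ is nonincreasing},
\begin{equation}\label{closed}
b>\gamma\left[n+1-\frac{\zeta^2}2+\zeta\sqrt{n(n+1)+\frac{\zeta^2}4}\,\right]^{-1/2}.
\end{equation}
For $n=1$ and $\zeta=0$ this is $b>1/\sqrt2$, or $g_A>\frac59(1+\sqrt2)$.

\begin{table}
\begin{center}
\caption{Bounds on $g_A$ and $g_T$. The last line is quoted from \cite{ST}. By (\ref{power}) it is the exact minimum for nonincreasing $S/r$ and the exact maximum for nondecreasing $S/r$.}
\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$\zeta=0$} & \multicolumn{2}{c|}{$\zeta=0.3$}\\
\cline{2-5}
 & $g_A$ & $g_T$ & $g_A$ & $g_T$\\
\hline
Any $S$, lower bound & 1.088 & 1.377 & 0.994 & 1.330\\ \hline
Any $S$, upper bound & $5/3$ & $5/3$ & 1.616 & 1.642\\ \hline
$S/r$ nonincreasing, lower bound (\ref{closed}) & 1.341 & 1.503 & 1.242 & 1.454\\ \hline
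$S=\sigma r$, numerical & 1.36 & 1.51 & 1.27 & 1.47\\ \hline
\end{tabular}
\end{center}
\end{table}

Table \ref{tab} collects the results. The first two lines follow from (\ref{universal}), with (\ref{bagexplicit}) used at $\zeta=0.3$. The closed formula (\ref{closed}) lies about 2\% or less below the numerical values for the string, although it requires no solution of the Dirac equation.

The measured value is $g_A=1.275$ \cite{PDG}. At $\zeta=0.2$, (\ref{closed}) gives $g_A>1.279$. By (A) and (B), no concave confinement with any quark mass can then reach the measured value for $\zeta\le0.2$. In this class, the agreement found in \cite{ST} requires the Coulomb term.

Theorem (B) also covers the two-body exchange $-2\alpha_s/3r_{ij}$ in the Hartree approximation, for which $\zeta(r)=\frac43\alpha_s\int_0^rN$. For the linear string with $\alpha_s=0.39$, any self-consistent orbital has $g_A>1.14$ by (\ref{closed}), and $g_A$ does not exceed the uncoupled value 1.36.

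All these statements concern the leading orbital with a fixed centre. Excited orbitals, hyperfine forces, recoil and the pion cloud are not included. The bounds therefore do not compete with lattice QCD as a determination of the physical charges. A recent lattice calculation gives $g_A=1.263(34)(26)$ and $g_T=0.951(21)(5)$ at 2~GeV \cite{ETMC}. This $g_T$ is far below every entry of Table \ref{tab}. For the couplings shown, no admissible change of the confinement can close the gap. It has to come from the omitted effects and from the evolution of $g_T$ between the model scale and 2~GeV.

Finally, theorem (A) constrains hyperon decays. Two potentials $m+\sigma r$ rescaled to the same energy must cross, by (\ref{wronsk}), and the one with the larger $m/\sqrt\sigma$ is the less steep. So $b=d\varepsilon/dm$ increases with $m$, and $\varepsilon(m)$ is strictly convex. For the light and strange orbitals, the two Dirac equations give
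\[
b_{qs}\equiv\frac{\int(G_qG_s-F_qF_s)\,dr}{\int(G_qG_s+F_qF_s)\,dr}=\frac{\varepsilon_s-\varepsilon_q}{m_s-m_q}>b_q .
\]
In the static limit, the ratio $g_1/f_1$ of an $s\to u$ decay is its $SU(6)$ value times $(1+2b_{qs})/3$. Hence, for all $\sigma$, $\zeta$ and $m_s>m_q$,
\[
(g_1/f_1)_{\Xi\to\Sigma}>g_A,\qquad (g_1/f_1)_{\Lambda\to p}>\tfrac35\,g_A .
\]
With the measured $g_A$, the second bound is 0.765, while experiment gives $0.718(15)$ \cite{PDG}. The difference is three standard deviations, and no choice of parameters in the leading orbital can remove it.

\end{document}
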